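\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\sa}{{\rm sa}}
\newcommand{\Ab}{{\mathcal C}}
\newcommand{\Refl}{{\mathcal R}}
\newcommand{\Caps}{{\mathcal P}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Commutative subalgebras do not determine the Jordan structure of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bijection between the self-adjoint parts of two $C^*$-algebras is called a quasi-Jordan isomorphism if it behaves as an isomorphism on every commuting pair. Such a map identifies the two posets of commutative $C^*$-subalgebras. D\"oring and Harding asked whether this poset determines the Jordan structure of a $C^*$-algebra. We show that it does not. We construct two unital, nonseparable $C^*$-algebras, with irreducible representations of dimension at most two, which are quasi-Jordan isomorphic but not Jordan isomorphic.
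\end{abstract}

\section{Introduction}

\v Semrl \cite{Sem} initiated the study of maps which agree with some automorphism at any two given points. Recently, Moln\'ar and \v Semrl \cite{MS} described such maps on several classical groups. A weaker local condition arises in the foundations of quantum mechanics, where only commuting observables can be measured together, so that only commuting pairs are tested.

For a unital $C^*$-algebra $A$, let $A_\sa$ be its self-adjoint part. A \emph{Jordan isomorphism} is a real-linear bijection $A_\sa\to B_\sa$ preserving the product $(ab+ba)/2$. Its local counterpart is the following notion, see \cite{Ham1}.

\begin{defi}\label{D:quasi}
Let $A,B$ be unital $C^*$-algebras. A bijection $\Theta:A_\sa\to B_\sa$ with $\Theta(1)=1$ is called a quasi-Jordan isomorphism if it preserves commutativity in both directions and
$$
\Theta(sa+tb)=s\Theta(a)+t\Theta(b),\qquad \Theta(ab)=\Theta(a)\Theta(b)
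$$
hold for all commuting $a,b\in A_\sa$ and all $s,t\in\R$.
\end{defi}

Denote by $\Ab(A)$ the set of commutative $C^*$-subalgebras of $A$ containing $1$, ordered by inclusion. If $\Theta$ is as above and $C\in\Ab(A)$, then $a+ib\mapsto\Theta(a)+i\Theta(b)$, $a,b\in C_\sa$, is an injective $*$-homomorphism on $C$, so its range belongs to $\Ab(B)$. The same applies to $\Theta^{-1}$. Hence $\Theta$ induces an order isomorphism of $\Ab(A)$ onto $\Ab(B)$. Conversely, Hamhalter \cite{Ham1} proved that every such order isomorphism comes from a quasi-Jordan isomorphism.

The poset $\Ab(A)$ is the basic object of the topos approach to quantum theory, see \cite{DH,LL}. It cannot determine the associative product, since $\Ab(A)=\Ab(A^{\rm op})$ and there are factors which are not anti-isomorphic to themselves \cite{Con}. D\"oring and Harding \cite[Section 4]{DH} raised the following problem.

\begin{quote}
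Is the Jordan structure of a $C^*$-algebra determined by its poset of commutative $C^*$-subalgebras?
\end{quote}

All published answers that we know of are affirmative. The commutative case is due to Mendivil \cite{Men}. D\"oring and Harding treated von Neumann algebras without type $I_2$ summand, using commutative von Neumann subalgebras. Hamhalter proved the result for $\Ab(A)$, first for such von Neumann algebras \cite{Ham1} and then for $AW^*$-algebras without type $I_2$ summand \cite{Ham2}. Lindenhovius \cite{Lin} showed that $\Ab(A)$ determines every finite-dimensional $C^*$-algebra, including those with $2\times2$ blocks. Nonlinear scalar-valued maps which are linear on commutative subalgebras have also been studied, see \cite{Ham2} for references and \cite{OAI} for the recent construction of nonlinear quasitraces. These do not provide two different algebras with the same poset.

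Below we answer the question in the negative. Our two algebras consist of continuous $2\times2$ matrix valued functions on a compact space. They are not separable, and no additional set-theoretic axiom is used.

Let us start with a well-known example. Write $M_2$ for the algebra of complex $2\times2$ matrices and $\Sp$ for the unit sphere of $\R^3$. For $v=(\alpha,\beta,\gamma)\in\R^3$, put
$$
\sigma(v)=\begin{bmatrix}\gamma&\alpha-i\beta\\ \alpha+i\beta&-\gamma\end{bmatrix},
\qquad \rho v=(\alpha,-\beta,\gamma).
$$
Every Hermitian matrix is uniquely of the form $t1+\sigma(v)$, and $\sigma(v)^t=\sigma(\rho v)$. Let $h$ be any odd bijection of $\Sp$, that is, $h(-z)=-h(z)$. Extend it to $\R^3$ by $h(rz)=rh(z)$, $r\in\R$, and define
\begin{equation}\label{E:hat}
\widehat h\,(t1+\sigma(v))=t1+\sigma(h(v)).
\end{equation}
Any two commuting Hermitian matrices lie in the span of $1$ and $\sigma(z)$ for some $z\in\Sp$. On this span, $\widehat h$ agrees with the inner automorphism of $M_2$ that corresponds to a rotation taking $z$ to $h(z)$. The same is true for $h^{-1}$, so $\widehat h$ is a quasi-Jordan automorphism. It is usually nonlinear. This does not answer the question, because its domain and its range are the same algebra. We have to use this freedom to change the algebra itself.

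Our way of doing so has an analogue in \cite{MS}. There, local automorphisms which are not automorphisms are obtained in two ways. On $(\R,+)$ they are prescribed independently on each rational line, much as $h$ is above. On $SL_n(\C)$ they come from the fact that a nonzero field endomorphism of $\C$ can be interpolated by automorphisms on every finite set \cite[Proposition 3.6]{MS}. Thus a map may lie outside a class and still be indistinguishable from its members by any finite test. Something similar happens here with the identity of $\Sp$ and a class of orientation-reversing homeomorphisms. As a result, a quasi-Jordan automorphism can pass from the identity to the transposition along a connected space, which a Jordan automorphism cannot do.

Two further ingredients are familiar from elsewhere. The role of the orientation of the ball of states of $M_2$ is central in the work of Alfsen and Shultz \cite{AS}. Our way of taking limits, by successively strengthening finite conditions, is the usual one in forcing and Baire category arguments.

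\section{The Jordan isomorphisms of the considered algebras}

In this section we introduce a pair of algebras for every compact connected Hausdorff space $Y$ with two distinct marked points $y_0,y_1$. We show that they are never Jordan isomorphic. The space $Y$ will be chosen in the next section.

Let $\D$ be the closed unit ball of $\R^3$. Form a compact space $X$ from $Y$ and two disjoint copies of $\D$ by attaching the center of the $j$th copy to $y_j$, $j=0,1$. Let $\iota_j:\D\to X$ be the two embeddings, so that $\iota_j(0)=y_j$. For a function $a$ on $X$, we write $a_j=a\circ\iota_j$. For $z\in\Sp$, let $N_z\subset M_2$ be the commutative $C^*$-algebra spanned by $1$ and $\sigma(z)$. Set
\begin{align*}
A_Y&=\{a\in C(X,M_2)\,|\, a_0(z)\in N_z \text{ and } a_1(z)=a_0(z) \text{ for all } z\in\Sp\},\\
B_Y&=\{b\in C(X,M_2)\,|\, b_0(z)\in N_z \text{ and } b_1(z)=b_0(z)^t \text{ for all } z\in\Sp\}.
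\end{align*}
Both are unital $C^*$-subalgebras of $C(X,M_2)$. For $B_Y$, note that the transposition is multiplicative on each $N_z$. In particular, their irreducible representations have dimension at most two.

The set
$$
W=X\setminus\bigl(\iota_0(\Sp)\cup\iota_1(\Sp)\bigr)
$$
is open and dense in $X$. It is also connected, being the union of $Y$ and two open balls which meet $Y$. Let $X'$ be the compact connected Hausdorff space obtained from $X$ by identifying $\iota_0(z)$ with $\iota_1(z)$ for every $z\in\Sp$. We regard $W$ also as an open subset of $X'$, and the elements of $A_Y$ as continuous functions on $X'$.

Both algebras contain every continuous function $X\to M_2$ vanishing outside $W$. Hence evaluation at any point of $W$ maps them onto $M_2$. A central element is therefore scalar valued on $W$, and so everywhere. It follows that the center of either algebra is $C(X')1$.

We recall that the Jordan automorphisms of $(M_2)_\sa$ are the maps $t1+\sigma(v)\mapsto t1+\sigma(Rv)$ with $R\in O(3)$. Indeed, such an automorphism fixes $1$ and permutes the Hermitian unitaries other than $\pm1$, which are the matrices $\sigma(z)$, $z\in\Sp$. The first proposition is the corresponding statement for our algebras.

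\begin{proposition}\label{P:form}
Suppose that $\Psi:(A_Y)_\sa\to(B_Y)_\sa$ is a Jordan isomorphism. Then there are continuous maps $\varphi:X\to X'$ and $R:W\to O(3)$ such that $\varphi_0=\varphi_1$ on $\Sp$ and
\begin{equation}\label{E:form}
\Psi(f1+\sigma(v))(x)=f(\varphi(x))1+\sigma\bigl(R(x)\,v(\varphi(x))\bigr)
\end{equation}
for all $f1+\sigma(v)\in(A_Y)_\sa$ and $x\in W$.
\end{proposition}

The second one shows that this form leads to a contradiction.

\begin{proposition}\label{P:none}
There is no Jordan isomorphism of $(A_Y)_\sa$ onto $(B_Y)_\sa$.
\end{proposition}

To verify Proposition \ref{P:form}, recall that Jordan isomorphisms are unital and positive, and that they preserve commutativity \cite[Theorem 5]{Kad}. So $\Psi$ restricts to an algebra automorphism of $C(X',\R)1$, which is induced by a homeomorphism of $X'$. Composing this homeomorphism with the quotient map $X\to X'$, we get a continuous map $\varphi:X\to X'$ such that $\varphi_0=\varphi_1$ on $\Sp$ and $\Psi(g1)=(g\circ\varphi)1$ for $g\in C(X',\R)$.

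Fix $x\in W$. Let $a\in(A_Y)_\sa$ satisfy $a(\varphi(x))=0$, and put $g=\|a(\cdot)\|\in C(X',\R)$. From $-g1\le a\le g1$ and $g(\varphi(x))=0$ we obtain $\Psi(a)(x)=0$. Consequently,
$$
\Psi(a)(x)=J_x\bigl(a(\varphi(x))\bigr),\qquad a\in (A_Y)_\sa,
$$
where $J_x$ is a Jordan homomorphism from the space of all possible values $a(\varphi(x))$ onto $(M_2)_\sa$. At points outside $W$, that space has dimension at most two. Hence $\varphi(x)\in W$, and $J_x$ is a Jordan automorphism of $(M_2)_\sa$. This gives $R(x)\in O(3)$ satisfying \eqref{E:form}.

Now choose $g\in C(X',\R)$ which vanishes outside $W$ and equals $1$ near $\varphi(x)$. For $u\in\R^3$ and $x'$ near $x$, we have $\sigma(R(x')u)=\Psi(g\sigma(u))(x')$. So $R$ is continuous, and Proposition \ref{P:form} is proved.

We turn to Proposition \ref{P:none}. Assume that $\Psi$ exists, and take $\varphi$ and $R$ as above. Since $W$ is connected,
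\begin{equation}\label{E:det}
\det R(y_0)=\det R(y_1).
\end{equation}
A single test element will contradict this. Define a continuous map $w:X\to\R^3$ by
$$
w=0 \ \text{ on } Y,\qquad w_0(x)=x,\qquad w_1(x)=\rho x\qquad (x\in\D).
$$
Then $\sigma(w)\in(B_Y)_\sa$. Write $\Psi^{-1}(\sigma(w))=f1+\sigma(v)$ and put $u=v\circ\varphi$. The map $u:X\to\R^3$ is continuous and $u_0=u_1$ on $\Sp$. By \eqref{E:form},
$$
u_j(x)=R_j(x)^{-1}\rho^jx,\qquad |x|<1,\quad j=0,1.
$$
In particular, $|u_j(x)|=|x|$ on the open ball, and hence on $\D$. The formulas
$$
H_j(r,z)=\frac{u_j(rz)}{r}\quad(0<r\le1),\qquad H_j(0,z)=R(y_j)^{-1}\rho^jz
$$
define a homotopy $H_j:[0,1]\times\Sp\to\Sp$. It is continuous at $r=0$ because $H_j(r,z)=R_j(rz)^{-1}\rho^jz$ for $0\le r<1$. Therefore, the degree of $u_j:\Sp\to\Sp$ is $(-1)^j\det R(y_j)$. As $u_0=u_1$ on $\Sp$, we get $\det R(y_0)=-\det R(y_1)$, contrary to \eqref{E:det}. This proves Proposition \ref{P:none}.

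\section{The quasi-Jordan isomorphisms of the considered algebras}

The following theorem answers the question of D\"oring and Harding.

\begin{theorem}\label{T:main}
There exist unital $C^*$-algebras $A$ and $B$, all of whose irreducible representations have dimension at most two, with the following properties.
\begin{itemize}
\item There is a quasi-Jordan isomorphism of $A_\sa$ onto $B_\sa$. In particular, the posets $\Ab(A)$ and $\Ab(B)$ are isomorphic.
\item There is no Jordan isomorphism of $A_\sa$ onto $B_\sa$.
\end{itemize}
\end{theorem}

The algebras will be $A_Y$ and $B_Y$ for the space $Y$ provided by the next result.

\begin{theorem}\label{T:bridge}
There exist a compact connected Hausdorff space $Y$, distinct points $y_0,y_1\in Y$, and a quasi-Jordan automorphism $\Phi$ of $C(Y,M_2)_\sa$ such that $\Phi\circ\Phi={\rm id}$ and
$$
\Phi(a)(y_0)=a(y_0),\qquad \Phi(a)(y_1)=a(y_1)^t
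$$
for every $a\in C(Y,M_2)_\sa$.
\end{theorem}

For the proofs we need some notation and three lemmas. The odd homeomorphisms of $\Sp$ form a topological group under uniform convergence. Let $G$ be the path component of the identity, which is a subgroup, and set
$$
\Refl=\{k\rho k^{-1}\,|\,k\in G\}.
$$
This is a path connected metric space which contains $\rho$. Its elements are odd involutions of $\Sp$. We extend them to $\R^3$ as in the introduction. Then $|h(v)|=|v|$, and $(h,v)\mapsto h(v)$ is continuous on $\Refl\times\R^3$.

Let $E\subset\Sp$ be the great circle fixed by $\rho$. By a \emph{cap} we mean a closed spherical disc with center on $E$ and radius in $(0,\pi/2)$. Every cap is invariant under $\rho$. A finite, possibly empty, family $\Caps$ of caps is called \emph{admissible} if $P\in\Caps$ implies $-P\in\Caps$, and distinct members of $\Caps$ have disjoint boundary circles. The caps themselves may be nested.

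A \emph{condition} is a finite set $c$ of pairs $(K,O)$, with $K\subset\Sp$ compact and $O\subset\Sp$ open, which has the following property. There are $k\in G$ and an admissible family $\Caps$ such that for each $(K,O)\in c$, some $P\in\Caps$ satisfies
\begin{equation}\label{E:witness}
K\subset k(\inter P),\qquad k(P)\subset O.
\end{equation}
We then say that $(k,\Caps)$ is a \emph{witness} for $c$. The empty set is a condition. For a condition $c$, put
$$
\Refl(c)=\{h\in\Refl\,|\,h(K)\subset O\text{ for all }(K,O)\in c\}.
$$
This set is \emph{nonempty}. Indeed, it contains $k\rho k^{-1}$, since \eqref{E:witness} gives $k\rho k^{-1}(K)\subset k(\rho P)=k(P)\subset O$. Clearly, $c\subset c'$ implies $\Refl(c')\subset\Refl(c)$.

The first lemma is our interpolation statement. It says that, whatever has been required so far, the elements of $\Refl$ can also be required to imitate the identity near one more point.

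\begin{lemma}\label{L:extend}
Let $c$ be a condition, $p\in\Sp$, and $O$ an open neighborhood of $p$. Then $p$ has a compact neighborhood $K$ such that $c\cup\{(K,O)\}$ is a condition.
\end{lemma}

\begin{proof}
Let $(k,\Caps)$ be a witness for $c$, and put $q=k^{-1}(p)$. The inclusions \eqref{E:witness} and the disjointness of the boundary circles survive small changes of the radii. Changing the radii of $P$ and $-P$ by the same amount, we may thus assume that $q$ lies in the open set
$$
U=\Sp\setminus\bigcup_{P\in\Caps}\partial P.
$$
Note that $U=-U$. Let $\Omega$ be the component of $U$ containing $q$.

We claim that $\Omega$ meets $E$. This is clear if $\Caps$ is empty. Otherwise, $\Omega$ has a boundary point on some circle $\partial P$. A sufficiently thin open band around $\partial P$ meets none of the other circles, so $\partial P$ cuts it into two open annuli contained in $U$. One of them meets $\Omega$, and hence is contained in $\Omega$. This annulus meets $E$, because the center of $P$ lies on $E$. So we can pick $e\in\Omega\cap E$.

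Let $G'$ be the group of all $m\in G$ such that $m(P)=P$ for every $P\in\Caps$. We show that its orbits in $U$ are open. Let $V$ be an open spherical disc of radius less than $\pi/2$ whose closure lies in $U$. Any point of $V$ can be moved to any other point of $V$ by an isotopy supported in $V$. Extend this isotopy to $-V$ by oddness. Each of $V$ and $-V$ is either contained in or disjoint from any given $P\in\Caps$. Hence the resulting homeomorphism belongs to $G'$, and $V$ lies in one orbit.

Since $\Omega$ is connected, there is now an $m\in G'$ with $m(e)=q$. Put $k'=km$. Then $(k',\Caps)$ is again a witness for $c$, and $k'(e)=p$. Choose a cap $P'$ centered at $e$ so small that $P'\subset U$ and $k'(P')\subset O$. The family $\Caps'=\Caps\cup\{P',-P'\}$ is admissible. If $K$ is any compact neighborhood of $p$ contained in $k'(\inter P')$, then $(k',\Caps')$ is a witness for $c\cup\{(K,O)\}$.
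\end{proof}

Let $F$ be a bounded continuous function from $\Refl$ to a finite-dimensional normed space. We say that $F$ \emph{has limit} $\lambda$, and write $\Lim F=\lambda$, if for every condition $c$ and every $\varepsilon>0$ there is a condition $c'\supset c$ such that
$$
\|F(h)-\lambda\|<\varepsilon,\qquad h\in\Refl(c').
$$
Finitely many requirements of this kind can be met by one condition, by enlarging $c$ several times in succession. As the sets $\Refl(c')$ are nonempty, the limit is unique when it exists, and $\|\Lim F\|\le\sup_h\|F(h)\|$. Moreover, a vector valued function has a limit if and only if all of its coordinates do, and the limit is then computed coordinatewise.

\begin{lemma}\label{L:algebra}
The set $\mathcal L$ of all bounded continuous functions $\Refl\to\C$ which have a limit is a unital commutative $C^*$-algebra under the supremum norm. Its spectrum is connected, and $\Lim$ is a character of $\mathcal L$.
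\end{lemma}

\begin{proof}
By the preceding remarks, $\mathcal L$ is a unital $*$-algebra and $\Lim$ is a contractive unital $*$-homomorphism on it. Suppose that $F_n\in\mathcal L$ converge uniformly to $F$. Then the numbers $\lambda_n=\Lim F_n$ form a Cauchy sequence, which converges to some $\lambda$. Given $c$ and $\varepsilon$, choose $n$ with $\|F-F_n\|<\varepsilon$ and $|\lambda-\lambda_n|<\varepsilon$. Next choose $c'\supset c$ such that $|F_n-\lambda_n|<\varepsilon$ on $\Refl(c')$. Then $|F-\lambda|<3\varepsilon$ on $\Refl(c')$. So $F\in\mathcal L$, and $\mathcal L$ is complete.

A projection in $\mathcal L$ is a continuous $\{0,1\}$-valued function on the connected space $\Refl$, so it is $0$ or $1$. Hence the spectrum of $\mathcal L$ is connected.
\end{proof}

The last lemma shows that, in the limit, the elements of $\Refl$ act as the identity. This holds even if the vector on which $h$ acts depends on $h$.

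\begin{lemma}\label{L:invariant}
Let $v:\Refl\to\R^3$ be a bounded continuous function with $\Lim v=u$. Then the function $v^\sharp(h)=h(v(h))$ is bounded and continuous, and $\Lim v^\sharp=u$.
\end{lemma}

\begin{proof}
The function $v^\sharp$ is continuous because $(h,v)\mapsto h(v)$ is. We have $|v^\sharp(h)|=|v(h)|$, which gives the boundedness and also settles the case $u=0$.

Assume that $u\ne0$, and put $p=u/|u|$. Let a condition $c$ and $\varepsilon>0$ be given, and set $O=\{z\in\Sp\,|\,|z-p|<\varepsilon\}$. By Lemma \ref{L:extend}, there is a compact neighborhood $K$ of $p$ such that $c'=c\cup\{(K,O)\}$ is a condition. Since $\Lim v=u$, there is a condition $c''\supset c'$ such that every $h\in\Refl(c'')$ satisfies
$$
v(h)\ne0,\qquad z_h:=\frac{v(h)}{|v(h)|}\in K,\qquad \bigl||v(h)|-|u|\bigr|<\varepsilon.
$$
For these $h$ we have $h(z_h)\in O$, and therefore
$$
|v^\sharp(h)-u|=\bigl||v(h)|\,h(z_h)-|u|\,p\bigr|\le\bigl||v(h)|-|u|\bigr|+|u|\,|h(z_h)-p|<(1+|u|)\varepsilon.
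$$
This proves that $\Lim v^\sharp=u$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{T:bridge}]
Let $Y$ be the spectrum of $\mathcal L$. By Lemma \ref{L:algebra}, it is a compact connected Hausdorff space. Let $y_0\in Y$ be the character $\Lim$, and let $y_1\in Y$ be the evaluation at $\rho$. We identify $C(Y,M_2)=M_2(\mathcal L)$ with the algebra of all bounded continuous functions $a:\Refl\to M_2$ which have a limit. Under this identification, $a(y_0)=\Lim a$ and $a(y_1)=a(\rho)$.

For a self-adjoint element $a=f1+\sigma(v)$ of this algebra, define
$$
\Phi(a)(h)=\widehat h\,(a(h)),\qquad h\in\Refl,
$$
where $\widehat h$ is given by \eqref{E:hat}. In other words, $\Phi(a)=f1+\sigma(v^\sharp)$. By Lemma \ref{L:invariant}, $\Phi(a)$ belongs to $C(Y,M_2)_\sa$ and has the same limit as $a$. Thus $\Phi(a)(y_0)=a(y_0)$. Since $\widehat\rho$ is the transposition, we have $\Phi(a)(y_1)=a(y_1)^t$. Applying these two formulas to a constant nonsymmetric Hermitian matrix, we see that $y_0\ne y_1$.

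Every $h\in\Refl$ is an involution. Hence $\Phi\circ\Phi={\rm id}$, and in particular $\Phi$ is bijective. Finally, the algebraic operations in $M_2(\mathcal L)$ are performed pointwise on $\Refl$, and each $\widehat h$ is a quasi-Jordan automorphism of $(M_2)_\sa$. So $\Phi$ has all the properties required in Definition \ref{D:quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $Y,y_0,y_1$ and $\Phi$ from Theorem \ref{T:bridge}, and put $A=A_Y$ and $B=B_Y$. By Proposition \ref{P:none}, they are not Jordan isomorphic.

For $a\in C(X,M_2)_\sa$, define
$$
\Theta(a)=
\begin{cases}
a&\text{on }\iota_0(\D),\\
\Phi(a|_Y)&\text{on }Y,\\
a^t&\text{on }\iota_1(\D).
\end{cases}
$$
These three closed sets cover $X$ and overlap only at $y_0$ and $y_1$. There the formulas agree by Theorem \ref{T:bridge}. So $\Theta(a)\in C(X,M_2)_\sa$. On each of the three sets, $\Theta$ acts by an involutive quasi-Jordan automorphism. Therefore, $\Theta$ is an involutive quasi-Jordan automorphism of $C(X,M_2)_\sa$.

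We have $\Theta(a)_0=a_0$ and $\Theta(a)_1=a_1^t$. By the definitions of $A_Y$ and $B_Y$, this shows that $a\in A$ if and only if $\Theta(a)\in B$. Hence $\Theta$ restricts to a quasi-Jordan isomorphism of $A_\sa$ onto $B_\sa$. As explained in the introduction, it induces an order isomorphism of $\Ab(A)$ onto $\Ab(B)$.
\end{proof}

One poset may in fact belong to infinitely many Jordan structures.

\begin{corollary}
There is a sequence of unital $C^*$-algebras, with irreducible representations of dimension at most two, which have isomorphic posets of commutative $C^*$-subalgebras and are pairwise not Jordan isomorphic.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be as in the last proof. For $n\ge0$, let $A^{(n)}$ be the unitization of the $c_0$-direct sum of $n$ copies of $A$ and countably infinitely many copies of $B$. Apply $\Theta$ in the first $n$ coordinates and the identity in the others. This gives a quasi-Jordan isomorphism from $A^{(n)}$ onto $A^{(0)}$.

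Since $X'$ is connected, the minimal central projections of $A^{(n)}$ are the units of the summands. A Jordan isomorphism matches minimal central projections, and hence the summands. Exactly $n$ summands of $A^{(n)}$ are Jordan isomorphic to $A$, so $n$ is an invariant of the Jordan structure.
\end{proof}

\section{Concluding remarks}

The map $\Theta$ gives more than an isomorphism of posets. It induces $*$-isomorphisms between corresponding commutative $C^*$-subalgebras, unital or not, and these are compatible with inclusions. So the Jordan structure is not determined by the poset of all commutative $C^*$-subalgebras either. Nor is it determined by $\Ab(A)$ together with the Gelfand spectra of its members and the restriction maps between them, that is, by the spectral presheaf discussed in \cite{DH}. On the other hand, a surjective linear isometry between unital $C^*$-algebras is a unitary multiple of a Jordan $*$-isomorphism \cite[Theorem 7]{Kad}. Hence $A$ and $B$ are not even isometric as complex Banach spaces.

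The dimension bound in Theorem \ref{T:main} cannot be lowered, as commutative $C^*$-algebras are determined by their posets \cite{Men,Ham1}. Since $\Refl$ and $\D$ are separable metric spaces, evaluations on a countable set give faithful representations of $A$ and $B$ on a separable Hilbert space.

The algebras are not norm separable, however, and our construction says nothing about separable algebras. To see the first assertion, note that $G$ acts transitively on ordered quadruples of pairwise linearly independent points of $\Sp$. This follows by moving one point at a time, as in the proof of Lemma \ref{L:extend}. Given linearly independent $p,q\in\Sp$, we can therefore find $k\in G$ taking a quadruple $(x,y,\rho x,\rho y)$ to a quadruple $(p,q,p',q')$ with $p'\perp q'$. Then $h=k\rho k^{-1}$ sends $p,q$ to $p',q'$, and so $\|\Phi(\sigma(p))-\Phi(\sigma(q))\|\ge\sqrt2$. Thus $C(Y,M_2)$, which is a quotient of both $A$ and $B$, is not separable.

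Finally, our algebras have one-dimensional representations, and these were needed to make the change of orientation visible. We do not know whether there is a counterexample in which all irreducible representations have dimension exactly two. In particular, can $C(Y,M_2)$, for some compact space $Y$, have the same poset of commutative $C^*$-subalgebras as the section algebra of a nontrivial $M_2$-bundle?

\end{document}
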